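\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\d{{\rm d}}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cV{\mathcal V}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\ft{\mathfrak t}
\def\gl{\mathfrak{gl}}\def\so{\mathfrak{so}}
\def\sM{\mathsf M}\def\sH{\mathsf H}\def\sW{\mathsf W}
\def\Loc{\mathrm{Loc}}\def\Str{\mathrm{Str}}\def\Hol{\mathrm{Hol}}
\def\del{\partial}\def\zbar{\bar z}

\begin{document}

\title[THFTs on foliated manifolds]{Quantization of topological-holomorphic field theories on transversely holomorphic foliations}
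\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological-holomorphic field theory can be placed on any manifold with a transversely holomorphic foliation. We determine its quantum master equation there, to all loop orders. The geometry of the leaves enters through one characteristic class of their tangent bundle. If the leaves have even dimension, every theory can be quantized if and only if the real Euler class vanishes. If they have odd dimension, every theory can be quantized at one loop, and to all orders when the top Pontryagin class vanishes. That class is a real obstruction: in every odd leaf dimension $m\geq3$ it gives an irremovable two-loop anomaly on a compact example.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A topological-holomorphic field theory (THFT) is topological in $m$ real directions and holomorphic in $n$ complex ones. Its natural home is a manifold $Y$ with a transversely holomorphic foliation (THF), whose leaves have dimension $m$ and complex codimension $n$. Such a manifold need not be a product, or even a fiber bundle.

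Quantization is well understood on the model $\RR^m\times\CC^n$. Gwilliam, Rabinovich and Williams \cite{GRW} proved that one-loop diagrams there are finite, and that the one-loop anomaly vanishes for $m\geq1$. Wang and Williams \cite{WW} proved finiteness at all loops and showed that every anomaly vanishes for $m\geq2$; see also \cite{GKW,BG}. For $m=1$ a two-loop anomaly can occur \cite{Khan}. The authors of \cite{GRW} point out that global anomalies may appear on other spacetimes, and they leave the case of a general THF for later work.

We treat that case here. Quantization is meant in the sense of Costello \cite{Cos}, so arbitrary local counterterms are allowed. Let $F$ be the tangent bundle of the leaves, which we take to be oriented.

\begin{introthm}\label{A}
Let $Y$ be any manifold with a THF of type $(m,n)$, where $m\geq1$.
\begin{enumerate}
\item Suppose $m$ is even. Every THFT on $Y$ admits a quantization to all orders if and only if $e(F)=0$ in $H^m(Y;\RR)$.
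\item Suppose $m$ is odd. Every THFT on $Y$ admits a quantization modulo $\hbar^2$. If $p_{(m-1)/2}(F)=0$ in $H^{2m-2}(Y;\RR)$, every THFT on $Y$ admits a quantization to all orders.
\end{enumerate}
\end{introthm}

We assume neither compactness nor the existence of a transverse K\"ahler or holonomy-invariant metric. The class in question vanishes whenever $F$ has two pointwise independent sections. This covers the Hopf and Calabi--Eckmann manifolds with their torus fibrations, and compact Lie groups of rank at least two, foliated by the cosets of a maximal torus. It also vanishes whenever $m$ is odd and $m>2n+2$.

Theorem~\ref{A} comes from a necessary and sufficient criterion for each individual theory, which we state once the definitions are in place (Theorem~\ref{thm:main}). Roughly, the master equation for even $m$ is that of a purely holomorphic theory, with $\hbar$ replaced by $\hbar\,e(F)$. For odd $m$ it is that of a theory with one topological direction, with $\hbar^2$ replaced by $\hbar^2p_{(m-1)/2}(F)$. Two familiar gauge theories show that both classes matter.

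\subsection*{BF theory}

For even $m$, a single theory detects the Euler class on every foliation.

\begin{introthm}\label{B}
If $m$ is even and $e(F)\neq0$ in $H^m(Y;\RR)$, then mixed BF theory on $Y$ for the Lie algebra $\gl_{n+1}\ltimes\CC^{n+1}$ has no quantization modulo $\hbar^2$.
\end{introthm}

\subsection*{Chern--Simons theory}

For odd $m\geq3$ the top Pontryagin class has degree greater than $m$. It therefore vanishes on every leaf, and on every product of an $m$-manifold with a complex manifold. The next anomaly is invisible on such products.

\begin{introthm}\label{C}
Let $m\geq3$ be odd and let $n\geq2m-2$ be even. There is an $S^m$-bundle over a complex $n$-torus on which the $\ZZ/2$-graded mixed Chern--Simons theory for $\so_5$ has no quantization modulo $\hbar^3$.
\end{introthm}

\subsection*{Earlier work and remaining questions}

We replace $Y$ by a smooth family of flat charts, one centered at each point, in the spirit of Gelfand--Kazhdan descent. All Feynman integrals are computed in these charts. Their analysis uses the compactified Schwinger spaces of Wang \cite{Wang} and Wang--Williams \cite{WW}. Purely holomorphic theories on K\"ahler manifolds are treated by Wang and Yan \cite{WY}.

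Our main Gaussian integral is an equivariant version of the Pfaffian formula of Balduf and Hu \cite{BH}. For $n=0$ the answer has the shape found by Khoroshkin and Willwacher for the framed little disks operads \cite{KW}. Physicists will recognize it as localization in an $\Omega$-background, as in \cite{CosM}. For $(m,n)=(2,0)$ the Euler class anomaly is the known one of the B-model \cite{LL}.

We do not know whether the Pontryagin condition in Theorem~\ref{A}(2) is necessary on each individual $Y$. We also make no claim that a fixed global gauge needs no counterterms.

\subsection*{Notations and conventions}

Graded means $\ZZ$-graded or $\ZZ/2$-graded, and commutators are graded. Functionals are taken modulo constants. The \emph{arity} of a functional is its polynomial degree in the fields. A kernel depending on $t$ is \emph{negligible} if it is smooth up to $t=0$ and vanishes there to infinite order.

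\section{Definitions and recollections}

\subsection{The theories}

A THF of type $(m,n)$ is an atlas with values in $\RR^m\times\CC^n$ whose transition maps have the form $(x,z)\mapsto(f(x,z,\zbar),g(z))$, with $g$ holomorphic. Let $\nu$ be the complex normal bundle. Let $\cO$ be the sheaf of functions that are locally holomorphic functions of $z$, and let $K$ be the $\cO$-module locally generated by $\d^nz$.

The vector fields $\del_x,\del_{\zbar}$ span a subbundle $\cV\subset T_\CC Y$. Put $\cA=\Lambda^\bullet\cV^*=\Omega^\bullet_Y/(\d z)$, and let $Q$ be the differential induced by $\d$.

\begin{dfn}
A \emph{THFT} on $Y$ consists of:
\begin{itemize}
\item a graded locally free $\cO$-module $E$ of finite rank;
\item a nondegenerate pairing $E\otimes_\cO E\to K$, with the degree and symmetry that make $\int_Y\langle-,-\rangle$ a BV pairing on $\cE=\cA\otimes_\cO E$;
\item a local functional $I$ on $\cE$ of degree zero, at least cubic, with $QI+\frac12\{I,I\}=0$.
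\end{itemize}
\end{dfn}

Holomorphic differential operators have no chart-independent action on $\cA$. So, unlike \cite{GRW,WW}, we put no condition on the derivatives in $I$. As in \cite{WW}, there is no additional quadratic term $Q^{hol}$.

A \emph{metric} $h$ will mean Hermitian metrics on $\cV$, $\nu$ and $E$ for which $E\cong E^*\otimes K$ is an isometry. Metrics exist, by reduction to a maximal compact structure group. Any two are joined by the path of metrics $h_s=h_0(h_0^{-1}h_1)^s$. The formal adjoint $G_h$ of $Q$ squares to zero and is graded self-adjoint for the BV pairing. The symbol of $[Q,G_h]$ at a real covector is the squared norm of its restriction to $\cV$, which is positive definite. Thus $G_h$ is a gauge-fixing operator. Quantizations are defined using $G_h$, and our results hold for every $h$.

\subsection{The master equation is a local equation}

Let $B$ be a manifold of parameters, possibly with boundary, and let $U\subset Y$ be open. Write $D=Q+\d_B$ for the differential on $\Omega^\bullet(B)\widehat\otimes\cE(U)$. A \emph{family of gauges} is an $\Omega^\bullet(B)$-linear, graded self-adjoint differential operator $G$ of degree $-1$ such that $G^2=0$ and $[D,G]$ is a generalized Laplacian. We also allow extra nilpotent graded parameters.

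Let $\Loc_k$ be the sheaf on $B\times Y$ of $\Omega^\bullet(B)$-valued local functionals of arity $k\geq1$. Give $\hbar^j\Loc_k$ the \emph{weight} $2j+k-2$, and let $\Loc^+$ be the product of the terms of positive weight.

An \emph{effective family} is a collection of functionals $I[\Phi]$, indexed by parametrices, that satisfies the renormalization group equation and the locality axiom. It is a \emph{quantization} of its classical limit if
\[
O[\Phi]:=DI[\Phi]+\tfrac12\{I[\Phi],I[\Phi]\}_\Phi+\hbar\Delta_\Phi I[\Phi]
\]
vanishes. We use the following theorem of Costello \cite[Ch.~2, \S\S13--14]{Cos}; see also \cite[Ch.~7]{CG}.

\emph{Fix a renormalization scheme. The renormalized Feynman expansion is a bijection from degree zero sections of $\Loc^+$ over $B\times U$ to effective families. It commutes with restriction to open subsets and with change of parameters. Its counterterms are the singular parts of graph weights as the cutoff is removed, so they vanish when those weights converge.}

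\begin{lmm}\label{lmm:master}
A family of gauges $G$ determines a map of sheaves $\sM_G$, from the degree zero part of $\Loc^+$ to the degree one part. It commutes with change of parameters and has these properties.
\begin{enumerate}
\item The effective family of $I$ is a quantization modulo $\hbar^\ell$ if and only if $\sM_G(I)\equiv0$ modulo $\hbar^\ell$.
\item Modulo $\hbar$, one has $\sM_G(I)=DI+\frac12\{I,I\}$. The weight $w$ part of $\sM_G(I)-DI$ is a polynomial in the parts of $I$ of weight less than $w$.
\item As a formal vector field, $\sM_G$ squares to zero.
\end{enumerate}
\end{lmm}

\begin{proof}
This is the argument behind the obstruction theory of \cite[Ch.~5, \S11]{Cos}. The renormalization group flow intertwines the operators $D+\hbar\Delta_\Phi$, so $O[\Phi]$ solves the linearized flow equation. It inherits locality from $I[\Phi]$. Hence $I[\Phi]+\epsilon O[\Phi]$ is an effective family, where $\epsilon$ is a parameter of degree $-1$. It comes from a unique local functional $I+\epsilon\sM_G(I)$.

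Naturality and (1) follow from Costello's theorem. A connected graph with $b$ loops and vertices of weights $w_v$ has weight $2b+\sum w_v$, and modulo $\hbar$ only trees occur. This gives (2). Property (3) expresses $(D+\hbar\Delta_\Phi)^2=0$.
\end{proof}

More generally, let $C$ be a complex graded by arity, and form $C^+$ as above. A \emph{master map} on $C$ is a square-zero vector field $\sM$ on $C^+$ with the weight property in (2). A \emph{classical solution} is a zero of $\sM$ modulo $\hbar$.

\begin{lmm}\label{lmm:lift}
Let $f\colon C\to C'$ be a surjective quasi-isomorphism in each arity that intertwines master maps. Every classical solution in $C'$ lifts to one in $C$. A classical solution $I_0$ in $C$ extends to a solution modulo $\hbar^\ell$, where $\ell\leq\infty$, if and only if $f(I_0)$ does.
\end{lmm}

\begin{proof}
Let $I'$ be a solution extending $f(I_0)$. Choose $I\equiv I_0$ modulo $\hbar$ with $f(I)=I'$, and suppose $\sM(I)$ vanishes in weights below $w$. Its weight $w$ part lies in $\hbar\ker f$, and is closed because $\sM$ squares to zero. As $\ker f$ is acyclic, this part is $DJ$ for some $J\in\hbar\ker f$ of weight $w$. Replace $I$ by $I-J$ and induct on $w$. The same induction with $\hbar=0$ lifts classical solutions. The remaining implication follows by applying $f$.
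\end{proof}

\section{The flat gauge in families}

\subsection{Flat families}

A \emph{flat family} over $B$ consists of:
\begin{itemize}
\item oriented foliated charts $(x,z)=(x_b,z_b)$ on $U$, depending smoothly on $b\in B$;
\item $\cO$-linear trivializations of $E$, depending smoothly on $b$, in which the pairing is a fixed constant pairing times $\d^nz_b$;
\item a connection form $\varpi\in\Omega^1(B;\so_m)$, with curvature $R$.
\end{itemize}
The algebra $\Omega^\bullet(B)\widehat\otimes\cA$ is a quotient of $\Omega^\bullet(B\times U)$. Over functions and forms on $B$, it is freely generated by $\theta=\d x+\varpi x$ and $\d\zbar$, where $\d$ is the total differential. In these variables
\begin{equation}\label{eq:D}
D=\d_B+\theta\cdot\del_x+\d\zbar\cdot\del_{\zbar}+\xi-L_\varpi+(Rx)\cdot\del_\theta .
\end{equation}
Here $L_\varpi$ rotates $x$ and $\theta$. The term $\xi=\xi(z,\del_z)$ is a one-form on $B$ with values in first-order holomorphic differential operators. It records how $z_b$ and the trivialization of $E$ vary with $b$. Set
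\begin{equation}\label{eq:G}
G=-\del_\theta\cdot\del_x-4\,\del_{\d\zbar}\cdot\del_z,\qquad H=-\del_x\cdot\del_x-4\,\del_z\cdot\del_{\zbar}.
\end{equation}
When $B$ is a point, $G$ is the gauge of \cite{GRW}. Since $G$ is rotation invariant,
\begin{equation}\label{eq:lap}
[D,G]=H+\sum_{i,j}R_{ij}\del_{\theta_i}\del_{\theta_j}+[\xi,G].
\end{equation}
Thus $G$ is a family of gauges.

A local functional is \emph{strict} if it is a sum of terms
\[
\int f(b,z)\,\del_z^{I_1}\phi^{a_1}\cdots\del_z^{I_k}\phi^{a_k}\,\d^nz,
\]
where $f$ is a form on $B$ depending holomorphically on $z$. On strict functionals $D$ acts as $\d_B+\xi$. Indeed, the other terms of \eqref{eq:D} are derivations that commute with $\del_z$, kill $f$, and are killed by the integral.

Let $\cL$ be the sheaf on $Y$ of holomorphic Lagrangians for $E$, modulo total holomorphic derivatives. Passing from $z_b$ to a fixed transverse coordinate identifies strict functionals with $\cL$-valued forms on $B$, and $\d_B+\xi$ with $\d_B$.

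\subsection{Integral kernels}

We need the kernel of $(1-\d t\,G)e^{-t[D,G]}$. It is closed for $D+\d_t$, and its integral over $t$ is the propagator, up to sign. For points $(x,z)$ and $(x',z')$ put
\[
v=\frac{x-x'}{2\sqrt t},\qquad w=z-z',\qquad u=\frac{\bar w}{4t}.
\]
The differentials $\d v$ and $\d u$ include their $\d t$ terms, and from now on we write $\d x$ for $\theta$. Let $\iota_i$ denote the derivative with respect to $\d v_i$. The Mathai--Quillen form \cite{MQ} is
\[
\tau(v)=\pi^{-m/2}e^{-|v|^2}\exp\Big(-\tfrac14\sum R_{ij}\iota_i\iota_j\Big)\d^mv .
\]

\begin{lmm}\label{lmm:kernel}
Near the diagonal and up to a negligible error, the kernel is
\[
\tau(v)\wedge e^{-w\cdot u}P(z,z';u,\d u).
\]
Here $P$ is a matrix-valued polynomial in $u$ and $\d u$ that depends only on $\xi$. Its coefficients are forms on $B$, holomorphic in $(z,z')$. If $[\xi,G]=0$, then $P$ is a nonzero constant times $\d^nu$.
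\end{lmm}

\begin{proof}
The operator \eqref{eq:lap} is a sum of commuting operators in $(x,\theta)$ and in $(z,\zbar,\d\zbar)$. The first has constant coefficients and gives $\tau$.

For the second, put $\vartheta=(\d\zbar-\d\zbar')/4t$ and substitute $e^{-w\cdot u}P(z,z';u,\vartheta)$ into the heat equation. After multiplication by $t$, it reads
\[
(N-\del_z\cdot\del_u)P=[\tilde\xi,g]P,
\]
where
\[
N=w\cdot\del_z+n-\vartheta\cdot\del_\vartheta,\qquad g=\del_\vartheta\cdot\del_z,\qquad\tilde\xi=\xi(z,\del_z-u).
\]
In $\vartheta$-degree $n-j$ with $j>0$, the operator $N$ has the inverse $f\mapsto\int_0^1\lambda^{j-1}f(z'+\lambda w,z')\,\d\lambda$. Since $\del_z\cdot\del_u$ lowers the degree in $u$, the operator $N-\del_z\cdot\del_u$ is invertible there too. The operator $[\tilde\xi,g]$ lowers the $\vartheta$-degree by one. So we have the solution
\begin{equation}\label{eq:P}
P=\mathrm{const}\cdot\sum_{j=0}^n\big((N-\del_z\cdot\del_u)^{-1}[\tilde\xi,g]\big)^j\,\vartheta_1\cdots\vartheta_n .
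\end{equation}

Against a test form, factors of $u$ can be traded for holomorphic derivatives by integration by parts. The $j$th term is therefore $O(t^j)$ as a distribution. With the right constant, the initial value is the delta kernel. Cutting off this solution away from the diagonal produces a negligible error in the heat equation. By Duhamel's principle, it differs from the heat kernel by a negligible kernel.

Finally, $g$ commutes with $N$, $\del_z\cdot\del_u$ and $[\tilde\xi,g]$, so $gP=0$. Hence $G$ acts on $e^{-w\cdot u}P$ as $t^{-1}u\cdot\del_\vartheta$. Applying $1-\d t\,G$ thus replaces $\vartheta$ by $\vartheta-u\,\d t/t=\d u$.
\end{proof}

\subsection{A Gaussian integral}

Let $\Gamma$ be a connected graph with $b$ loops and a parameter $t_e>0$ on each edge. Define a form in these parameters by
\[
\Psi_\Gamma=\int\prod_e\tau(v_e),
\]
where we integrate over the positions in $\RR^m$ of all vertices but one. Write $\varphi_\Gamma$ for this form when $m=1$.

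For even $m$, let $\mathsf e=\operatorname{Pf}(R/2\pi)$ be the Euler form. For odd $m$, let $\mathsf p$ be the top Pontryagin form. On a block diagonal $R$ it equals $\prod_i(R_{2i-1,2i}/2\pi)^2$.

\begin{lmm}\label{lmm:gauss}
If $m$ is even, then $\Psi_\Gamma=\mathsf e^b$. If $m$ is odd, then $\Psi_\Gamma=\mathsf p^{b/2}\varphi_\Gamma$ for even $b$, and $\Psi_\Gamma=0$ for odd $b$.
\end{lmm}

\begin{proof}
The form $\Psi_\Gamma$ is an $SO(m)$-invariant polynomial in $R$, so we may take $R$ block diagonal. It then factors over the blocks, and it suffices to treat $m=1$ and $m=2$.

Choose a basis $\gamma_1,\dots,\gamma_b$ of $H_1(\Gamma;\ZZ)$ and put $\Lambda_{ij}=\sum_et_e\gamma_{ie}\gamma_{je}$. Fourier transform each edge in $(x,\theta)$, with dual variables $(k,\eta)$. Integration over the vertices forces these variables to be cycles. By \eqref{eq:G} and \eqref{eq:lap}, after a constant rescaling of $\eta$,
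\[
\Psi_\Gamma=\int\d k\,\d\eta\;\exp\Big(-\sum_ak_a^T\Lambda k_a-\sum_ak_a^T\,\d\Lambda\,\eta_a\pm\sum_{a,a'}R_{aa'}\,\eta_a^T\Lambda\eta_{a'}\Big).
\]
Here $k_a\in\RR^b$ and $\eta_a$ is its odd partner, for $1\leq a\leq m$. The measure carries one fixed normalizing constant per loop.

For $m=1$ we get
\begin{equation}\label{eq:phi}
\varphi_\Gamma=\mathrm{const}\cdot\int_{\RR^b}e^{-k^T\Lambda k}\prod_{j=1}^b(\d\Lambda\,k)_j\;\d^bk,
\end{equation}
with a nonzero constant. The substitution $k\mapsto-k$ shows that this vanishes for odd $b$.

Let $m=2$. The integral over $k$ gives $(\det\Lambda)^{-1}$ times the exponential of a multiple of $\sum_a\eta_a^T\Xi\eta_a$, where $\Xi=\d\Lambda\,\Lambda^{-1}\d\Lambda$ is antisymmetric. With $\eta_\pm=\eta_1\pm i\eta_2$ we have
\[
\sum_a\eta_a^T\Xi\eta_a=\eta_+^T\Xi\eta_-,\qquad -2i\,\eta_1^T\Lambda\eta_2=\eta_+^T\Lambda\eta_- .
\]
The Berezin integral is therefore a determinant:
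\[
\Psi_\Gamma=c_1^{\,b}\det\big(R_{12}+c_2(\Lambda^{-1}\d\Lambda)^2\big),
\]
with $c_1,c_2$ independent of $\Gamma$. Every positive even power of a matrix of one-forms has trace zero, so the determinant is $R_{12}^b$. The graph with one vertex and one edge has $\Psi_\Gamma=\tau(0)=R_{12}/2\pi$, so $c_1=1/2\pi$.
\end{proof}

\section{Flat families have no divergences}

To treat both parities together, set
\[
(\omega,c)=(\mathsf e,1)\ \text{ for even }m,\qquad(\omega,c)=(\mathsf p,2)\ \text{ for odd }m.
\]

\begin{thm}\label{thm:flat}
In a flat family, all graph weights of a strict $S\in\Loc^+$ converge as the cutoff is removed, and
\begin{equation}\label{eq:reduced}
\sM_G(S)=DS+\tfrac12\{S,S\}+\sum_{j\geq1}(\hbar^c\omega)^j\,\Theta_{cj}(S).
\end{equation}
Here $\Theta_b$ is the sum over $b$-loop graphs in \eqref{eq:Theta}. Its terms are $\Omega^\bullet(B)$-multilinear operations on strict functionals, and they do not depend on $\varpi$.
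\end{thm}

\subsection{The ingredients}

Let $\Gamma$ be a graph with $q$ edges, not necessarily connected, and put $s_e=\sqrt{t_e}$. For each ordering of the edges, introduce coordinates $r\in[0,\infty)^q$ by $s_e=r_er_{e+1}\cdots r_q$. These charts glue to the iterated real blow-up of $[0,\infty)^q$ along its coordinate subspaces.

The region where all $t_e\leq L$ is a compact manifold with corners. It has the faces $t_e=L$, and one face for each nonempty set of edges that shrink together. Let $\sigma_\Gamma$ be the face $r_q=0$, where all edges shrink. Its interior is the open simplex $(0,\infty)^q/\RR_{>0}$.

The next lemma extends the smoothness theorem of \cite{WW} to arbitrary polynomials in the differentials.

\begin{lmm}\label{lmm:smooth}
Let $\beta$ be a section of $\cA$ on $(\RR^m\times\CC^n)^{\rm vertices}$ that depends smoothly on $s$ and has support in a fixed compact set. For any polynomials $P_e$, the form
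\begin{equation}\label{eq:graph}
\int\beta\wedge\prod_{\rm vertices}\d^nz\wedge\prod_e\tau(v_e)\,e^{-w_e\cdot u_e}P_e(u_e,\d u_e)
\end{equation}
extends smoothly to the blow-up.

If $\Gamma$ is connected, its restriction to $\sigma_\Gamma$ is $\Psi_\Gamma\wedge\Hol_\Gamma(\beta)$. The form $\Hol_\Gamma(\beta)$ is obtained by applying a holomorphic differential operator to $\beta$ and integrating over the small diagonal. This operator has coefficients in $\Omega^\bullet(\sigma_\Gamma)$ and depends only on $\Gamma$ and the $P_e$.
\end{lmm}

\begin{proof}
Fix an ordering. Build a spanning forest $T$ by running through the edges in order, keeping each one that creates no cycle. Choose a root in each component. Every edge $f$ then satisfies $w_f=\sum_{e\in T}C_{fe}w_e$, where $C_{fe}=0$ unless $e\leq f$. Consequently
\[
v_f=\sum_{e\in T}C_{fe}\frac{s_e}{s_f}v_e,\qquad u_f=\sum_{e\in T}C_{fe}\frac{t_e}{t_f}u_e,
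\]
with coefficients polynomial in $r$. We also have $\sum_fw_f\cdot u_f=\sum_{e\in T}w_e\cdot\hat u_e$, where
\[
\hat u=\mu u,\qquad\mu_{ee'}=\sum_fC_{fe}C_{fe'}\frac{t_{e'}}{t_f}\quad(e,e'\in T).
\]
For $r>0$, the matrix $\mu$ is conjugate to the symmetric matrix $\tilde\mu_{ee'}=\sum_fC_{fe}C_{fe'}s_es_{e'}/t_f$. Both are polynomial in $r$, and $\tilde\mu\geq1$. Hence $\det\mu\geq1$, and $\mu^{-1}$ is smooth on the whole chart.

It follows that all the $u_f$, $\d u_f$ and $\d\bar w_e=4\,\d(t_eu_e)$ are polynomials in $\hat u$ and $\d\hat u$, with smooth forms in $r$ as coefficients. Integration over $w$ extracts the coefficient of the top power of $\d\hat u$. Remove the remaining factors of $\hat u$ by integrating by parts, using $\hat u\,e^{-w\cdot\hat u}=-\del_we^{-w\cdot\hat u}$. This puts holomorphic derivatives on $\beta$.

For fixed $r$, the measure $e^{-w\cdot\hat u}\,\d w\,\d\hat u$ is a fixed constant times a Gaussian probability measure. In the variables $\tilde w_e=w_e/s_e$, its quadratic form is $\tilde\mu/4$. Integrate in the variables $v_e,\tilde w_e$ for $e\in T$, together with the root positions. The integrand is smooth in $r$, and all its derivatives have Gaussian decay, locally uniformly in $r$. This proves smoothness.

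On $r_q=0$ all the $s_e$ vanish, so the derivatives of $\beta$ are pulled back to the small diagonal. The integrals over $v$ and $\tilde w$ then separate, and the first is $\Psi_\Gamma$.
\end{proof}

\subsection{Computing the anomaly}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $k_t$ be a symmetric heat kernel, cut off to have proper support, and use the parametrices $\int_0^Lk_t\,\d t$. Put
\[
\pi_t=\tfrac12(G\otimes1+1\otimes G)k_t,\qquad K_t=K_0-D\int_0^t\pi_{t'}\,\d t',
\]
where $K_0$ is the delta kernel. Then $K_L$ defines the BV Laplacian at scale $L$, and $\cK=K_t-\d t\,\pi_t$ is closed for $D+\d_t$. It differs from a cutoff of the kernel of Lemma~\ref{lmm:kernel} by a negligible term.

Take a connected graph. Put $S$ on its vertices, $\cK$ on its edges and compactly supported fields on its legs, and integrate over the vertices. The result is a form $\Omega$ in the $t_e$. Holomorphic derivatives preserve the shape of $e^{-w\cdot u}P$ and do not act on $\tau$. So $\Omega$ is a finite sum of integrals \eqref{eq:graph} for subgraphs: coefficients, cutoffs and negligible kernels all go into $\beta$. The weight of the graph is the integral of $\Omega$ over $[\epsilon,L]^q$. By Lemma~\ref{lmm:smooth} it converges as $\epsilon\to0$, and there are no counterterms.

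Now apply Stokes' theorem to $\Omega$ on the compactified region, and sum over graphs. Since $\cK$ is closed, $\d_t\Omega$ accounts for $DS[L]$ and for the insertion of $DS$ at one vertex. The faces $t_e=L$ give $\frac12\{S[L],S[L]\}_L+\hbar\Delta_LS[L]$.

It remains to consider the face where a set of edges $\Gamma$ shrinks. On its interior the other edges carry smooth kernels, which we absorb into $\beta$. If $\Gamma$ is disconnected, the proof of Lemma~\ref{lmm:smooth} applies to each component separately. On this face the form is then pulled back along the map that forgets the relative scales of the components, so its integral vanishes.

If $\Gamma$ is connected, the face contributes the weight of the graph with $\Gamma$ contracted. The new vertex carries the strict functional $\int_{\sigma_\Gamma}\Psi_\Gamma\wedge\Hol_\Gamma(S)$, where $\Hol_\Gamma(S)$ is formed from $S$ and the polynomial $P$ of Lemma~\ref{lmm:kernel}. A graph with a chosen connected subgraph is the same as a graph with a marked vertex, together with a connected graph to insert there. Therefore $O[L]$ is the Feynman expansion with one insertion of
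\[
DS+\sum_\Gamma\pm\frac{\hbar^{b_1(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\int_{\sigma_\Gamma}\Psi_\Gamma\wedge\Hol_\Gamma(S).
\]
The signs come from the boundary orientations and the Koszul rule. This insertion is strict, so it needs no counterterms either. Hence it equals $\sM_G(S)$.

The trees give $\frac12\{S,S\}$. Lemma~\ref{lmm:gauss} now yields \eqref{eq:reduced}, with
\begin{equation}\label{eq:Theta}
\Theta_b(S)=\sum_{b_1(\Gamma)=b}\frac{\pm1}{|\mathrm{Aut}\,\Gamma|}\int_{\sigma_\Gamma}
\begin{cases}\Hol_\Gamma(S)&m\text{ even},\\ \varphi_\Gamma\wedge\Hol_\Gamma(S)&m\text{ odd}.\end{cases}
\end{equation}
This completes the proof.
\end{proof}

The rank two factors of $\tau$ are even and affect no signs. So $\Theta_b$ is the $b$-loop anomaly of the case $m=0$ or $m=1$, in the background $\xi$.

\begin{crl}\label{crl:formal}
The right side of \eqref{eq:reduced} still squares to zero if $\omega$ is replaced by a closed indeterminate of the same degree.
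\end{crl}

\begin{proof}
The claim is a list of multilinear identities among the $\Theta_b$. By Lemma~\ref{lmm:master}(3), those of loop order $cj$ hold after multiplication by $\omega^j$, for every flat family. Apply this over $B\times B'$, with the charts and inputs pulled back from $B$ and the connection pulled back from $B'$. Choose $B'$ and its connection so that $\omega^j\neq0$; a product of complex projective spaces will do. Then $\omega^j$ can be cancelled.
\end{proof}

\section{The global anomaly is governed by one characteristic class}

\subsection{The tautological family}

Take $B=Y$, and work with germs along the diagonal $\Delta\subset B\times Y$. Choose foliated charts $(x^i,z^i)$ and a subordinate partition of unity $\rho_i$. Set
\[
x_b=\sum_i\rho_i(b)\,(\d x^i|_{F_b})^{-1}\big(x^i-x^i(b)\big),\qquad
z_b=\sum_i\rho_i(b)\,(\d z^i|_{\nu_b})^{-1}\big(z^i-z^i(b)\big).
\]
This is a foliated chart near $b$ with values in $F_b\times\nu_b$. The same averaging gives $\cO$-linear trivializations $\psi_b\colon E\to E_b\otimes\cO$ equal to the identity at $b$. Replacing $\psi_b$ by $\psi_b(\psi_b^\dagger\psi_b)^{-1/2}$, where $\dagger$ is the transpose for the pairings, makes them preserve the pairing. Any other smooth choice of such charts and trivializations will serve equally well.

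Choose inner products on $F$ and $\nu$ and an orthogonal connection on $F$. Local orthonormal frames then give a flat family, in which $\omega$ represents $e(F)$ or $p_{(m-1)/2}(F)$. A change of frames acts by
\[
(x,\theta,z,\d\zbar)\mapsto\big(g_1x,\ g_1\theta,\ g_2z,\ \bar g_2\,\d\zbar+(\d\bar g_2)\zbar\big).
\]
Since $\del_z$ commutes with $\zbar$, this preserves both summands of $G$ in \eqref{eq:G}. It thus preserves the two factors of the kernel, the notion of strictness, and the operations $\Theta_b$. All of these are therefore defined globally. Call the resulting family of gauges $G_1$.

Let $\Str$ be the complex of germs along $\Delta$ of strict functionals. Germs are taken separately in each arity and each order in $\hbar$. Master maps make sense on such germs by Lemma~\ref{lmm:master}(2). By the Poincar\'e lemma on $B$, the complex $\Str$ computes $H^\bullet(Y,\cL)$.

\begin{thm}\label{thm:main}
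Every THFT $I$ on $Y$ has a strict model: a classical solution $S_0\in\Str$ with the following property. For each $\ell\leq\infty$, the theory $I$ has a quantization modulo $\hbar^\ell$ if and only if
\[
DS+\tfrac12\{S,S\}+\sum_{j\geq1}(\hbar^c\omega)^j\,\Theta_{cj}(S)\equiv0\pmod{\hbar^\ell}
\]
has a solution $S\in\Str^+$ extending $S_0$. If $I$ is itself strict in the tautological family, one may take $S_0=I$.
\end{thm}

We need two lemmas. Let $G_0=G_{h_0}$ be the gauge of a global metric, viewed as a constant family.

\begin{lmm}\label{lmm:path}
Near $\Delta$ there is a family of gauges over $B\times[0,1]$ that restricts to $G_0$ and $G_1$ at the ends.
\end{lmm}

\begin{proof}
Choose a unitary connection $\varpi'$ on $\nu$. Using $\d\zbar+\bar\varpi'\zbar$ in place of $\d\zbar$ does not change \eqref{eq:G}. The generators $\theta$ and $\d\zbar+\bar\varpi'\zbar$ are covariant, and they differ from $Qx$ and $Q\zbar$ by one-forms along $B$. So they are the images of $Qx$ and $Q\zbar$ under $e^{\iota_X}$, for a globally defined $\cV$-valued one-form $X$ along $B$.

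Hence $G_1=e^{\iota_X}G_{h_1}e^{-\iota_X}$, where $h_1(b)$ is a metric that is constant in the chart at $b$. Put
\[
G_s=e^{s\iota_X}G_{h_s}e^{-s\iota_X}.
\]
The bundle automorphism $e^{s\iota_X}$ preserves the BV pairing, so $G_s$ is self-adjoint and squares to zero. The operator $e^{-s\iota_X}De^{s\iota_X}-D$ is a Lie derivative, which has scalar symbol, plus terms of order zero. So $[D,G_s]$ is conjugate to $[Q,G_{h_s}]$ plus a first-order operator. It is a generalized Laplacian.
\end{proof}

Write $\Loc(Y)$ for local functionals on $Y$ without parameters, and $\Loc(\Delta)$ for germs along $\Delta$.

\begin{lmm}\label{lmm:qi}
The maps $\Loc(Y)\to\Loc(\Delta)\leftarrow\Str$ are quasi-isomorphisms for $D$ in each arity.
\end{lmm}

\begin{proof}
In arity $k$, a local functional is an $S_k$-invariant polydifferential operator from $\cE^{\otimes(k-1)}$ to the density-valued dual of $\cE$. So the three complexes are global sections of complexes of sheaves on $Y\cong\Delta$ whose terms are summands of fine sheaves. They are bounded in form degree. It therefore suffices to check stalks. For the first map, use the Poincar\'e lemma on $B$.

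For the second, filter by form degree on $B$, which reduces $D$ to $Q$. A polydifferential operator is a polynomial, with coefficients in $\cA$, in the operators $\del_z,\del_x,\del_{\zbar},\del_\theta,\del_{\d\zbar}$ acting on each input. We have
\[
[Q,\del_\theta]=\del_x,\qquad[Q,\del_{\d\zbar}]=\del_{\zbar}.
\]
So the last four families generate a Koszul complex with cohomology $\CC$. The cohomology of $\cA$ is $\cO$, by the Poincar\'e and Dolbeault lemmas with smooth parameters. What remains is exactly the strict operators. Now take $S_k$-invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be the complex of triples $(J,\tilde J,S)$ with
\[
J\in\Loc(Y),\quad\tilde J\in\Loc(\Delta\times[0,1]),\quad S\in\Str,\qquad\tilde J|_0=J,\quad\tilde J|_1=S .
\]
Use the gauge $G_0$, the family of Lemma~\ref{lmm:path}, and the gauge $G_1$ on the three entries. Their master maps commute with restriction to the ends, and $\sM_{G_1}$ preserves strictness by Theorem~\ref{thm:flat}. So they define a master map on $Z$.

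The projections $Z\to\Loc(Y)$ and $Z\to\Str$ are surjective, by linear interpolation. Their kernels are quasi-isomorphic to shifted cones of the two maps in Lemma~\ref{lmm:qi}, so they are acyclic. By Lemma~\ref{lmm:lift}, $I$ lifts to a classical solution $(I,\tilde I,S_0)$. If $I$ is strict, the constant triple is such a lift. Applying that lemma to both projections shows that $I$ extends modulo $\hbar^\ell$ exactly when $S_0$ does. Conclude by Lemma~\ref{lmm:master}(1) and \eqref{eq:reduced}.
\end{proof}

\subsection{Existence of quantizations}

\begin{proof}[Proof of Theorem~\ref{A}]
If $m$ is odd, then $c=2$, so $S_0$ itself is a solution modulo $\hbar^2$.

Now let $m$ have either parity, and suppose $\omega=\d\eta$. Let $\CC[\varepsilon,\zeta]$ be the free graded commutative algebra with $|\varepsilon|=|\omega|$ and $\d\zeta=\varepsilon$. By Corollary~\ref{crl:formal}, replacing $\omega$ by $\varepsilon$ in \eqref{eq:reduced} defines a master map on $\Str\otimes\CC[\varepsilon,\zeta]$.

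Setting $\varepsilon=\zeta=0$ is a surjective quasi-isomorphism onto $\Str$, equipped with the master map $DS+\frac12\{S,S\}$. There $S_0$ is a solution to all orders. By Lemma~\ref{lmm:lift}, $S_0$ extends to a solution in $\Str\otimes\CC[\varepsilon,\zeta]$.

Substitute $\varepsilon=\omega$ and $\zeta=\eta$. All the operations are $\Omega^\bullet(B)$-multilinear, so the result solves the equation of Theorem~\ref{thm:main}. The remaining implication in part (1) is Theorem~\ref{B}.
\end{proof}

\section{Examples of anomalous theories}

In both examples $I$ has no derivatives, so $S_0=I$. Write $\delta=D+\{I,-\}$ for the differential on $\Str$.

\subsection{BF theory detects the Euler class}

Let $\fg=\gl_{n+1}$ and $\fa=\fg\ltimes\CC^{n+1}$. Mixed BF theory has
\[
E=\cO\otimes\fa[1]\oplus K\otimes\fa^*[m+n-2],\qquad I=\tfrac12\int\langle\mathsf B,[A,A]\rangle .
\]
We trivialize $E$ using the charts.

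\begin{proof}[Proof of Theorem~\ref{B}]
By Corollary~\ref{crl:formal}, $\Theta_1(I)$ is a $\delta$-cocycle. By Theorem~\ref{thm:main}, we must show that $\mathsf e\,\Theta_1(I)$ is not exact. We construct an $H^\bullet(Y)$-linear map
\[
\mathrm{res}\colon H(\Str,\delta)\to H^\bullet(Y;\CC)\otimes H^{>0}(\fg).
\]
First restrict functionals to $\mathsf B=0$ and $A\in\fg$. In positive arity, Lagrangians modulo total derivatives are resolved by holomorphic forms whose coefficients are polynomials in the jets of $A$, with the total derivative $\del$ as differential. This is the algebraic Poincar\'e lemma. So a class lifts uniquely to the complex of such forms, with differential $\d_B+\del+\{I,-\}$. Now restrict to constant $A$, and pull the resulting forms back from $B\times Y$ to $\Delta$. These are $\Omega^\bullet(B)$-linear chain maps, and they define $\mathrm{res}$.

The component of $\mathrm{res}\,\Theta_1(I)$ in $H^0(Y)\otimes H^{>0}(\fg)$ is found by restricting $B$ to a point, where $\xi=0$. If it is nonzero at every point, then $e(F)\cdot\mathrm{res}\,\Theta_1(I)\neq0$, and we are done.

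For $\xi=0$, the functional $\Theta_1(I)$ is the usual holomorphic anomaly \cite{Wil,GW}, which we recall. Only the wheel with $n+1$ edges contributes. Number its edges $0,\dots,n$ and put $\lambda_e=t_e/\sum t$. Then $\hat u_e=u_e-u_0$ and $u_0=-\sum_{e\geq1}\lambda_e\hat u_e$. So the coefficient of the top power of $\d\hat u$ in $\prod_e\d^nu_e$ is $\pm\det(\hat u)\,\d\lambda_1\cdots\d\lambda_n$. Thus $\Theta_1(I)$ is a nonzero multiple of
\[
\int f(A,\del A,\dots,\del A),\qquad f(y)=\operatorname{Tr}_\fa(\operatorname{ad}y)^{n+1}.
\]

For the differential $\del+\{I,-\}$, the field $A$ has curvature $\del A$, and $f(\del A,\dots,\del A)=0$ for reasons of degree. So the Chern--Simons form of $f$ is a cocycle lifting this functional. At constant $A$ it becomes the transgression of $f$ in $H^{2n+1}(\fg)$.

On $\gl_{n+1}$, modulo products of invariant polynomials of positive degree,
\[
f(y)\equiv\big(1+(n+1)(1+(-1)^{n+1})\big)\operatorname{tr}y^{n+1}.
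\]
Transgression kills such products. It sends $\operatorname{tr}y^{n+1}$ to a nonzero multiple of the generator $\operatorname{tr}A^{2n+1}$ of $H^\bullet(\gl_{n+1})$. So the transgression of $f$ is nonzero.
\end{proof}

\subsection{Chern--Simons theory detects the Pontryagin class}

Let $m$ be odd and $n\geq2$ even, and suppose $K$ is trivialized by $\d^nz$. Let $\fg=\so_5$, with Killing form $\kappa$ and Cartan subalgebra $\ft$. Mixed Chern--Simons theory \cite{WW} has one odd field $A\in\cA\otimes\fg$, and $I=\frac16\int\kappa(A,[A,A])\,\d^nz$.

\begin{lmm}\label{lmm:two}
Suppose $[\xi,G]=0$. Then $\Theta_2(I)$ has constant coefficients, arity $2n$ and exactly $2n$ derivatives. Its restriction to $\ft$-valued fields is nonzero.
\end{lmm}

\begin{proof}
For a two-loop graph, $\varphi_\Gamma$ has degree $2$ and $\Hol_\Gamma$ has degree $2n$. Each differential in $\Hol_\Gamma$ comes with one factor of $\hat u$, and hence with one derivative. So a contributing graph has $2n+3$ edges, $2n+2$ vertices and $2n$ legs, and it carries $2n$ derivatives.

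Neither form depends on the parameter of a bridge, so graphs with bridges contribute nothing. By \eqref{eq:phi}, $\varphi_\Gamma=0$ when $\Lambda$ is diagonal. So $\Gamma$ is a subdivided theta graph. Let $T_1,T_2,T_3$ be the total lengths of its three paths. Then \eqref{eq:phi} is a nonzero multiple of
\[
\frac{T_1\,\d T_2\,\d T_3+T_2\,\d T_3\,\d T_1+T_3\,\d T_1\,\d T_2}{(T_1T_2+T_2T_3+T_3T_1)^{3/2}},
\]
whose integral over the simplex is $\pm2\pi$.

We compute the Lagrangian density at one of the two branch vertices. It is polynomial in the holomorphic jets of $A$. We may therefore take $A$ to be a $\ft$-valued polynomial in $z$ with odd coefficients.

On a path of weight $\alpha$, each bivalent vertex multiplies by $a=\alpha(A)$. With $U(t)=\exp(-tH-\d t\,G)$, the path carries $U(t_0)\,a\,U(t_1)\cdots a\,U(t_r)$. Use as coordinates the total length $T$ and the partial sums $l_j=t_0+\dots+t_{j-1}$. Note that
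\[
e^{-\d l\,G}\,a\,e^{\d l\,G}=a-\d l\,[G,a].
\]
Integrating over the $l_j$ and summing over $r$ therefore gives the Duhamel series of
\[
e^{-T(H+[G,a])}(1-\d T\,G).
\]
This is the kernel of Lemma~\ref{lmm:kernel} with $\xi=a$, and it involves only derivatives of $a$. As there are $2n$ fields and $2n$ derivatives, each field is differentiated exactly once. So we may take $A$ linear in $z$.

For $a=\sum a_iz_i$, formula \eqref{eq:P} gives a constant times $\prod_i(\d u_i\pm a_i)$, with a universal sign that we absorb into $A$. The weights of the three paths sum to zero, so $a^{(1)}+a^{(2)}+a^{(3)}=0$. With $\hat u=u^{(1)}+u^{(2)}+u^{(3)}$, the $i$th complex direction contributes
\[
\prod_{e=1}^3\big(\d u_i^{(e)}+a_i^{(e)}\big)=\big(\d u^{(1)}_i+a^{(1)}_i\big)\big(\d u^{(2)}_i+a^{(2)}_i\big)\,\d\hat u_i .
\]
Each $u^{(e)}$ is a multiple of $\hat u$, and positive powers of $\hat u$ integrate to zero. Only $a_i^{(1)}a_i^{(2)}$ survives, and it does not depend on the $T_e$. It vanishes if one of the weights is zero.

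Normalize root vectors so that $\kappa(e_\alpha,e_{-\alpha})=1$ and the structure constants $N_{\alpha,\beta}=-N_{-\alpha,-\beta}$ are real. The two branch vertices contribute $-N_{\alpha,\beta}^2$. Write $A=A^1y_1+A^2y_2$ in a real basis of $\ft$. Then $\Theta_2(I)|_\ft$ is a nonzero constant times
\[
\sum_{\alpha,\beta}N_{\alpha,\beta}^2\big(\alpha(y_1)\beta(y_2)-\alpha(y_2)\beta(y_1)\big)^n\cdot\int\prod_{i=1}^n\del_{z_i}A^1\,\del_{z_i}A^2\;\d^nz .
\]
The sum is positive because $n$ is even. The integral has symbol $\pm\det(p_1,\dots,p_n)\det(q_1,\dots,q_n)$ on $\sum p_i+\sum q_i=0$. This is nonzero, as one sees by taking $q_i=-p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{The manifold.} Write $m=2k+1$ and let $X$ be a complex torus of dimension $n\geq4k$. Integral classes are Zariski dense in $H^2(X;\CC)$. So there is a smooth complex line bundle $\mathsf L$ for which $c_1(\mathsf L)^{2k}$ has nonzero $(0,4k)$ component.

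Let $Y$ be the sphere bundle of $\mathsf L^{\oplus k}\oplus\RR^2$, foliated by its fibers. Then $p_k(F)$ is the pullback of $c_1(\mathsf L)^{2k}$. The bundle has a section, so there is a closed $m$-form with fiber integral one. Let $\sH\subset\Omega^\bullet(Y)$ be the algebra generated by this form and the $\d\zbar_i$. By Leray--Hirsch, $\sH\to H^\bullet(Y,\cO)$ is an isomorphism. The image $[\mathsf p]$ of $p_k(F)$ in $H^\bullet(Y,\cO)$ is nonzero.

\emph{Reduction to constant coefficients.} Use the charts $z_b=z-z(b)$ and the constant trivialization of $E$. Then $\xi$ is a translation, so Lemma~\ref{lmm:two} applies. Suppose a quantization modulo $\hbar^3$ exists. By Theorem~\ref{thm:main}, there are $J,J'\in\Str$ with
\begin{equation}\label{eq:twoloop}
\delta J=0,\qquad\delta J'+\tfrac12\{J,J\}+\mathsf p\,\Theta_2(I)=0 .
\end{equation}
The existence of $J'$ depends only on the class of $J$.

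Let $\sW$ be the space of strict functionals with constant coefficients. In each arity, the filtration of $\cL$ by order has graded pieces $\cO\otimes\operatorname{gr}\sW$. It is exhaustive on global sections of $\Str$, since $Y$ is compact. So the inclusion $\sH\otimes\sW\subset\Str$ is a quasi-isomorphism for $D$. By the complete filtration by arity, it is also one for $\delta$. We may thus assume $J\in\sH\otimes\sW$.

A constant $y\in\fg$ acts on this complex by $[\delta,\iota_y]$. Averaging over the compact group therefore does not change the class of $J$, and we may assume $J$ is invariant.

Restrict \eqref{eq:twoloop} to $\ft$-valued fields, where $\delta=D$, and pass to cohomology. By torus invariance, the derivative of $J$ in the root directions vanishes on such fields. We obtain the following identity of $\sH$-valued functionals with constant coefficients:
\begin{equation}\label{eq:cartan}
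\tfrac12\{J|_\ft,J|_\ft\}+[\mathsf p]\,\Theta_2(I)|_\ft=0 .
\end{equation}

\emph{Counting derivatives.} The Weyl group of $\so_5$ contains $-1$, so $J|_\ft$ has only terms of even arity. For an invariant cocycle we have $\iota_{[y,y']}J=\pm\delta\,\iota_y\iota_{y'}J$, which vanishes on $\ft$-valued fields. Since $\fg=[\fg,\fg]$, the functional $J|_\ft$ vanishes whenever one input is constant.

Consider its symbol in arity $r$. This is a polynomial on $p_1+\dots+p_r=0$ that vanishes whenever some $p_i=0$. As a polynomial in $p_1,\dots,p_{r-1}\in\CC^n$, all its terms thus have degree at least $r-1$. The part of degree $r-1$ is multilinear and vanishes at $p_1=-(p_2+\dots+p_{r-1})$. Separating multidegrees shows that it vanishes when $p_1=p_j$, for each $j$. So it is alternating, and it is zero if $r>n+1$.

A term of arity $2n$ in $\{J|_\ft,J|_\ft\}$ comes from arities $r_1+r_2=2n+2$. Both are even and $n+1$ is odd, so one of them exceeds $n+1$. The term therefore has at least $r_1+r_2-1=2n+1$ derivatives. The part of \eqref{eq:cartan} with arity $2n$ and $2n$ derivatives now reads $[\mathsf p]\,\Theta_2(I)|_\ft=0$. This contradicts Lemma~\ref{lmm:two}.
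\end{proof}

\end{document}
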